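# The Cahn–Hilliard equation on conic manifolds: smooth attractors up to dimension ten and convergence in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes and Roidos proved that the cubic Cahn–Hilliard equation on a conic manifold of dimension 2 or 3 has a smooth global attractor and that its solutions converge to equilibria. We extend the attractor theorem to all dimensions $d\le10$. We extend the convergence theorem, with a rate, to every dimension and every polynomial nonlinearity of odd degree at least 3 with positive leading coefficient. The main tools are a dimension-free a priori estimate for $u_t$ in a space of positive smoothness, and an $H^{-1}\to L^\infty$ smoothing estimate near bounded solutions.

## 1. Introduction

### Setting

Let $\mathbb B$ be a compact connected manifold of dimension $d\ge2$ with conical singularities. Thus $\mathbb B$ has boundary $Y$, and on a collar $[0,1)\times Y$ its metric is $dx^2+x^2g_Y(x)$, where $g_Y(x)$ is a smooth family of metrics. We study

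$$u_t=\Delta\mu,\qquad \mu=-\Delta u+f(u).\tag{1.1}$$

Here $f$ is a real polynomial of odd degree $p\ge3$ with positive leading coefficient. The model case is $f(u)=u^3-u$.

Let $\mathcal H^{s,\gamma}$ be the Mellin–Sobolev spaces. For an integer $s\ge0$, $v\in\mathcal H^{s,\gamma}$ means that $v\in H^s_{\rm loc}(\mathbb B^\circ)$ and that, near $Y$,

$$x^{d/2-\gamma}(x\partial_x)^j\partial_y^\alpha v\in L^2\big(\tfrac{dx}{x}\,dy\big)\qquad(j+|\alpha|\le s).$$

Let $\mathbb C_\omega$ be the span of cut-off functions, one for each component of $Y$, equal to 1 near that component. Let $\lambda_1<0$ be the largest nonzero eigenvalue of the Laplacian of $g_Y(0)$. Fix a weight

$$\frac{d-4}2<\gamma<\min\Big\{-1+\sqrt{\big(\tfrac{d-2}2\big)^2-\lambda_1},\ \frac d2\Big\}.\tag{1.2}$$

For $s\ge0$ put

$$X^s=\mathcal H^{s+2,\gamma+2}\oplus\mathbb C_\omega,\qquad D^s=\{v\in X^s:\Delta v\in X^s\},$$

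with the graph norm on $D^s$. These are the domains $\mathcal D(\Delta_s)$ and $\mathcal D(\Delta_s^2)$ of [LR2]. We also allow $Y=\emptyset$. Then $\mathbb B$ is a closed manifold, $X^s=H^{s+2}$ and $D^s=H^{s+4}$.

### Previous results

Short-time existence on conic manifolds is due to Roidos and Schrohe [RS1, RS2]. The best long-time results we know of are those of Lopes and Roidos [LR1, LR2]. They assume $f=u^3-u$, $d\in\{2,3\}$ and $\gamma<(d-4)/4$. For data of mean zero in $X^s$, the main theorem of [LR2] states:

1. There is a global attractor in $\bigcap_rD^r$, and it attracts bounded sets in every $D^r$.
2. Every solution converges to an equilibrium in every $D^r$.

On smooth domains the classical theory concerns $d\le3$; see [Te, RH]. On $\mathbb R^d$, Álvarez-Caudevilla and Galaktionov [AG] obtain global bounded solutions for $f=|u|^{p-1}u$ with $p\le\frac{d+2}{d-2}$. For the cubic this means $d\le4$, and they leave open whether blow-up occurs beyond their range. The critical exponent is also treated in [CR], and the recent stochastic theory [BCGKW] covers $d\le4$. Kostianko, Sun and Zelik [KSZ] study weak and strong solutions and their attractors for supercritical monotone systems, including systems of Cahn–Hilliard type. In high dimensions, Sobolev estimates of that kind do not imply boundedness.

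The strongest standard a priori bound for (1.1) controls $\|u_t\|_{H^{-1}}$. Under the cubic scaling $u\mapsto\rho u(\rho x,\rho^4t)$, this bound is critical for $d=8$ and supercritical for $d\ge9$. We know of no global regularity result for the cubic equation with $d\ge8$, even on a flat torus.

### New results

For $m\in\mathbb R$, let $V_m$ be the affine space of elements of $H^{-1}$ with mean $m$. It contains all real elements of $X^s$ with that mean. In every dimension, (1.1) generates a semiflow $S(t)$ of weak solutions on $V_m$ (Section 3), which extends the semiflow of [LR2]. Let $\mathcal E_m$ be its set of equilibria. We call a solution *regular* on an interval $I$ if it belongs to $C^\infty(I;D^s)$ for all $s\ge0$.

**Theorem 1 (attractor).** *Assume one of the following:*

- *(a) $f(u)=u^3-u$ and $d\le10$;*
- *(b) $(d-6)(p-1)<4$.*

*Then the following hold for all $m\in\mathbb R$, $s\ge0$ and $t_0>0$.*

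1. *Every weak solution is regular on $(0,\infty)$. The set $\bigcup_{t\ge t_0}S(t)V_m$ is bounded in $D^s$, and $S(t_0):V_m\to D^s$ is globally Lipschitz.*
2. *There is a connected global attractor $\mathcal A_m\subset\bigcap_rD^r$, independent of $s$ and $\gamma$. It is compact and has finite fractal dimension in $D^s$. It attracts the whole phase space:*
$$\lim_{t\to\infty}\ \sup_{u_0\in V_m}\operatorname{dist}_{D^s}\big(S(t)u_0,\mathcal A_m\big)=0.$$

**Theorem 2 (convergence).** *Let $d\ge2$, $p$ and $m$ be arbitrary.*

1. *For each $u_0\in V_m$ there are $T,\beta>0$ and $u_\infty\in\mathcal E_m\cap\bigcap_rD^r$ such that $S(\cdot)u_0$ is regular on $[T,\infty)$ and*
$$\|S(t)u_0-u_\infty\|_{D^s}\le C_s\,t^{-\beta}\qquad(t\ge T,\ s\ge0).$$
2. *For each $s\ge0$ and $\eta>0$ there is $L$, independent of $u_0\in V_m$, such that $\operatorname{dist}_{D^s}(S(t)u_0,\mathcal E_m)\le\eta$ outside a set of times of measure at most $L$.*

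Case (b) of Theorem 1 uses only the standard $H^{-1}$ bound for $u_t$; for the cubic it gives $d\le7$. Dimensions 8, 9 and 10 rest on the following estimate, in which $A=-\Delta$ and $\|z\|_{-1}=\|A^{-1/2}z\|_{L^2}$.

**Theorem 3 (a priori estimate).** *Let $f(u)=u^3-u$ and let $d$ be arbitrary. If $u$ is regular on $[T-h,T]$, where $0<h\le1$, then*

$$\|A^{1/24}u_t(T)\|_{L^2}\le C\,h^{-13/48}\sup_{[T-h,T]}\|u_t\|_{-1},$$

*with an absolute constant $C$.*

Theorems 1 and 2 contain the main theorem of [LR2]. They also remove the conditions $m=0$ and $\gamma<(d-4)/4$. We do not know whether Theorem 1 holds for the cubic when $d\ge11$.

## 2. Linear theory

We write $\|\cdot\|_q$ for the $L^q$ norm, $(\cdot,\cdot)$ for the $L^2$ product and $\langle v\rangle$ for the mean. A subscript 0 on a space means mean zero.

Let $A$ be the Friedrichs extension of $-\Delta$ on $C_c^\infty(\mathbb B^\circ)$, and let $H^1$ be its form domain. Thus $D(A)=\{v\in H^1:\Delta v\in L^2\}$. We use two known facts, valid for all $d\ge2$.

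- **(L1)** [LR2, §2] The spaces $\mathcal H^{1,1}$ and $\mathbb C_\omega$ embed in $H^1$, and $H^1$ embeds compactly in $L^2$.
- **(L2)** [SS, Theorem 6.7], see also [LR2, §3]. Under (1.2), $1-\Delta:X^s\to\mathcal H^{s,\gamma}$ is an isomorphism for all $s\ge0$.

By (L1), $A$ has discrete spectrum and its kernel consists of the constants. Since $\gamma<d/2<\gamma+2$,

$$L^\infty\hookrightarrow\mathcal H^{0,\gamma},\qquad X^s\hookrightarrow H^1,\qquad X^s\hookrightarrow C_b(\mathbb B^\circ)\ \text{ if }s+2>d/2.\tag{2.1}$$

The interior $\mathbb B^\circ$ is covered by finitely many open sets that are bi-Lipschitz to bounded convex domains in $\mathbb R^d$. Near a tip, one takes truncated cones over small spherical caps. Hence the Nash inequality

$$\|v\|_2^{2+4/d}\le C\|v\|_{H^1}^2\|v\|_1^{4/d}$$

holds. By scaling near the tips, balls of radius $\rho$ have volume at most $C\rho^d$.

The semigroup $e^{-tA}$ is Markov. The Nash inequality and interpolation give

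$$\|e^{-tA}\|_{2\to q}\le C\min(t,1)^{-\frac d2(\frac12-\frac1q)}\qquad(2\le q\le\infty);$$

see [Da, §2.4]. The formula $(1+h^2A)^{-a}=\Gamma(a)^{-1}\int_0^\infty t^{a-1}e^{-t}e^{-th^2A}dt$ then gives

$$\|(1+h^2A)^{-a}\|_{2\to q}\le Ch^{-d(\frac12-\frac1q)}\quad\text{for }0<h\le1,\ a>\tfrac d2\big(\tfrac12-\tfrac1q\big).\tag{2.2}$$

For $t>0$, the operator $e^{-tA}$ is compact on $L^\infty$, and it decays exponentially on $L_0^\infty$. So $A^{-1}=\int_0^\infty e^{-tA}dt$ is compact on $L_0^\infty$. Also, $(1+A)^{-1}$ is a contraction on $L^\infty$.

Let $\Pi_\Lambda=1_{(0,\Lambda]}(A)$. For $\Lambda\ge1$ and $z\in H^1$ of mean zero, (2.2) and the spectral theorem give

$$\|\Pi_\Lambda z\|_\infty\le C\Lambda^{(d+2)/4}\|z\|_{-1},\qquad\|z-\Pi_\Lambda z\|_{-1}\le\Lambda^{-1}\|\nabla z\|_2.\tag{2.3}$$

**Lemma 4.** *For $j\in\{0,1\}$, $1\le q\le\infty$, $0<|t|\le1$ and $|\arg t|\le\pi/4$,*

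$$\|A^je^{-tA^2}\|_{q\to\infty}\le C|t|^{-\frac j2-\frac d{4q}}.$$

*Proof.* Put $h=|t|^{1/4}$. The operator equals $h^{-2j}\phi(h\sqrt A)$, where $\phi(\xi)=\xi^{2j}\exp(-e^{i\arg t}\xi^4)$ ranges over a bounded set of even Schwartz functions. A dyadic partition of $\hat\phi$ gives $\phi=\sum_{n\ge0}\phi_n$, with $\phi_n$ even and

$$\operatorname{supp}\hat\phi_n\subset[-2^{n+1},2^{n+1}],\qquad\sup_\xi\,(1+\xi^2)^{2d}|\phi_n(\xi)|\le C2^{-n(d+1)}.$$

By (2.2) with $a=d$, $q=\infty$, and by its dual, the kernel of $\phi_n(h\sqrt A)$ is bounded by $C2^{-n(d+1)}h^{-d}$.

The wave operators $\cos(\sigma\sqrt A)$ of a Friedrichs Laplacian have propagation speed at most one (see [CS]). So this kernel vanishes at distances greater than $2^{n+1}h$. By the volume bound, its $L^{q'}$ norm in either variable is at most $C2^{-n}h^{-d/q}$. Summing over $n$ proves the lemma. ∎

## 3. Weak solutions

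This section collects standard energy estimates. Let $H_0^{-1}$ be the completion of real $L_0^2$ in $\|\cdot\|_{-1}$, and let $V_m=m+H_0^{-1}$. Choose a primitive $F\ge0$ of $f$, and $\lambda>0$ with $f'\ge-\lambda$. Define

$$E(u)=\tfrac12\|\nabla u\|_2^2+\int F(u)$$

on $V_m\cap H^1\cap L^{p+1}$, and put $E=\infty$ elsewhere. The sublevel sets of $E$ are compact in $V_m$. For $z$ of mean zero,

$$\|z\|_2^2\le\|\nabla z\|_2\|z\|_{-1}.\tag{3.1}$$

Hence $E+\frac{\lambda^2}2\|\cdot-m\|_{-1}^2$ is convex.

The theory of gradient flows [Br, Theorem 3.6 and Proposition 3.12] now gives, for each $u_0\in V_m$, a unique *weak solution*

$$u=S(\cdot)u_0\in C([0,\infty);V_m)\cap H^1_{\rm loc}((0,\infty);V_m).$$

This means that $u(0)=u_0$ and that, for almost every $t$, $E(u(t))<\infty$ and

$$(u_t,\zeta)_{-1}+(\nabla u,\nabla\zeta)+\int f(u)\zeta=0\tag{3.2}$$

for all $\zeta\in H^1\cap L^{p+1}$ of mean zero. The energy is locally absolutely continuous for $t>0$, and

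$$\frac d{dt}E(u)=-\|u_t\|_{-1}^2.\tag{3.3}$$

By (3.1) and (3.2), the difference $z$ of two solutions in $V_m$ satisfies

$$\frac d{dt}\|z\|_{-1}^2+\|\nabla z\|_2^2\le\lambda^2\|z\|_{-1}^2.\tag{3.4}$$

The solutions of [LR2] are regular for $t>0$ and continuous in $X^s$ at $t=0$. By (2.1) they satisfy $u,\mu\in D(A)$ for $t>0$, and hence (3.2). They therefore coincide with $S(t)u_0$.

**Lemma 5.** *For every $t_0>0$ there is $C$, independent of $u_0\in V_m$, such that*

$$\sup_{t\ge t_0}E(u(t))+\operatorname*{ess\,sup}_{t\ge t_0}\|u_t(t)\|_{-1}\le C.$$

*Moreover, $\mathcal E_m$ is bounded in $L^\infty$.*

*Proof.* Take $\zeta=u-m$ in (3.2) and use $f(a)(a-m)\ge c|a|^{p+1}-C$. Since $p+1\ge4$, the function $y=\|u-m\|_{-1}^2$ satisfies

$$y'+cy^2+cE(u)\le C.$$

Thus $y(t)\le C(1+1/t)$. Integrating over $[t_0/4,t_0/2]$ and using the monotonicity of $E$ bounds $E(u(t_0/2))$. By (3.3), this also bounds $\int_{t_0/2}^\infty\|u_t\|_{-1}^2dt$.

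Applying (3.4) to time translates gives

$$\|u_t(t)\|_{-1}^2\le e^{\lambda^2(t-\sigma)}\|u_t(\sigma)\|_{-1}^2$$

for almost all $\sigma<t$. Averaging over $\sigma\in(t-t_0/2,t)$ gives the bound for $u_t$.

An equilibrium $\varphi$ solves $A\varphi+f(\varphi)=c$ weakly, where $c=\langle f(\varphi)\rangle$. The energy bound gives $|c|\le C$. Choose $R$ so that $\pm f(a)>C$ whenever $\pm a\ge R$. Testing with $(\pm\varphi-R)_+$ gives $|\varphi|\le R$. ∎

## 4. Bounded solutions and their neighbourhoods

In this section $d$ and $p$ are arbitrary.

**Lemma 6.** *There is $C_0\ge1$ such that for every $R>0$ there is $\delta_R\in(0,\frac12]$ with the following property. If $\|u_0\|_\infty,\|w_0\|_\infty\le R$, then both solutions are regular on $(0,\delta_R]$, and for $0<t\le\delta_R$,*

$$\|S(t)u_0-S(t)w_0\|_\infty\le C_0\|u_0-w_0\|_\infty,\tag{4.1}$$

$$\|S(t)u_0-S(t)w_0\|_{D^s}\le C(R,s,t)\|u_0-w_0\|_\infty.\tag{4.2}$$

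*The means of $u_0$ and $w_0$ may differ. In particular, one may take $w_0=0=S(t)w_0$.*

*Proof. Existence.* Let $\Sigma=\{0<|t|<2\delta_R,\ |\arg t|<\pi/4\}$. On bounded holomorphic maps $u:\Sigma\to L^\infty$, consider the equation

$$u(t)=e^{-tA^2}u_0-t\int_0^1Ae^{-t(1-\sigma)A^2}f(u(\sigma t))\,d\sigma.\tag{4.3}$$

Let $C_0/2$ bound $\|e^{-tA^2}\|_{\infty\to\infty}$ in Lemma 4. The integral term vanishes for $u=0$. By Lemma 4, its Lipschitz constant on the ball of radius $C_0R$ is at most $C(R)\delta_R^{1/2}$. Choose $\delta_R$ to make this at most $\frac12$. The contraction principle gives a solution that is real for real $t$, and it gives (4.1) on all of $\Sigma$.

The derivative $u_t$ is holomorphic with values in $L_0^\infty$. Put $\mu=\langle f(u)\rangle-A^{-1}u_t\in L^\infty$. Pairing (4.3) with the eigenfunctions of $A$ shows that $u\in D(A)$ and $Au+f(u)=\mu$. Also $u(t)\to u_0$ in $L^2$ as $t\downarrow0$. So $u=S(\cdot)u_0$ for real $t$, and on $\Sigma$ we have

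$$u=(1+A)^{-1}\big(u+\mu-f(u)\big),\qquad\mu=(1+A)^{-1}(\mu-u_t).\tag{4.4}$$

*Regularity.* Put $Z_0=L^\infty$ and $Z_{j+1}=X^{2j}\cap L^\infty$. We need two properties of these spaces.

First, multiplication is continuous on each $Z_j$. On each unit cylinder $\{n<-\log x<n+1\}\times Y$, we have the Moser inequality

$$\|ab\|_{H^l}\le C\big(\|a\|_\infty\|b\|_{H^l}+\|b\|_\infty\|a\|_{H^l}\big).$$

Square it, multiply by $e^{(2\gamma+4-d)n}$ and sum over $n$. Together with the same inequality away from the tips, this shows that $\mathcal H^{l,\gamma+2}\cap L^\infty$ is an algebra for integers $l\ge0$. Elements of $\mathbb C_\omega$ are multipliers of this space, and their products lie in $\mathbb C_\omega+C_c^\infty(\mathbb B^\circ)$.

Second, $(1+A)^{-1}:Z_j\to Z_{j+1}$ is bounded. Indeed, $Z_j\hookrightarrow\mathcal H^{2j,\gamma}$. For $v\in Z_j$, (L2) gives $w\in X^{2j}\subset H^1$ with $w-\Delta w=v\in L^2$. Hence $w=(1+A)^{-1}v$, and $\|w\|_\infty\le\|v\|_\infty$.

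Now argue by induction on $j$, using (4.4) and the Cauchy estimates for $u_t$. We find that $u$ and $\mu$ are holomorphic with values in every $Z_j$. On compact subsets of $\Sigma$, they are bounded in $Z_j$ and depend Lipschitz continuously on $u_0$ in the $R$-ball of $L^\infty$. The same then holds for $\Delta u=f(u)-\mu$. This proves regularity and (4.2). ∎

The next result shows that closeness to a bounded function in $H^{-1}$ already forces regularity. We approximate a weak solution by bounded solutions, correcting more and more frequencies at a convergent sequence of times. The use of frequency cut-offs is borrowed from Nash–Moser iteration.

**Proposition 7.** *Let $R>0$, $R'=C_0R+1$ and $0<\delta\le\delta_{R'}/2$. There is $\varepsilon>0$ with the following property. Suppose that $u_0,w_0\in V_m$, $\|w_0\|_\infty\le R$ and $\|u_0-w_0\|_{-1}\le\varepsilon$. Then $S(\cdot)u_0$ is regular on $(\delta,3\delta]$, and for all $s\ge0$,*

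$$\|S(2\delta)u_0-S(2\delta)w_0\|_{D^s}\le C(R,\delta,s)\,\|u_0-w_0\|_{-1}.$$

*Proof.* Write $u=S(\cdot)u_0$ and $\varepsilon_0=\|u_0-w_0\|_{-1}$. We construct times $0=t_0<t_1<\dots<\delta$ and weak solutions $w^j$ on $[t_j,\infty)$ such that

$$\|u(t_j)-w^j(t_j)\|_{-1}\le2^{-dj}\varepsilon_0.\tag{4.5}$$

Start with $w^0=S(\cdot)w_0$. Given $w^j$, put $z=u-w^j$. By (3.4) there is $C_1\ge1$, depending only on $\lambda$, with

$$\sup_{[t_j,t_j+1]}\|z\|_{-1}^2+\int_{t_j}^{t_j+1}\|\nabla z\|_2^2\,dt\le\big(C_12^{-dj}\varepsilon_0\big)^2.$$

So we can choose $t_{j+1}\in(t_j,t_j+4^{-j-1}\delta)$ with

$$\|\nabla z(t_{j+1})\|_2\le C_1\delta^{-1/2}2^{j+1}2^{-dj}\varepsilon_0.$$

Set

$$\Lambda_j=C_1\delta^{-1/2}2^{j+1+d},\qquad\zeta_j=\Pi_{\Lambda_j}z(t_{j+1}).$$

Let $w^{j+1}$ be the solution with $w^{j+1}(t_{j+1})=w^j(t_{j+1})+\zeta_j$. The second inequality in (2.3) gives (4.5) for $j+1$. Since $d\ge2$, the first gives

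$$\|\zeta_j\|_\infty\le C(\delta)\,2^{j(d+2)/4-dj}\varepsilon_0\le C(\delta)\,2^{-j}\varepsilon_0.$$

Choose $\varepsilon$ so small that $C_0\sum_j\|\zeta_j\|_\infty\le1$. We claim that

$$\|w^j(t)\|_\infty\le C_0R+C_0\sum_{i<j}\|\zeta_i\|_\infty\qquad(t_j\le t\le\delta).$$

For $j=0$ this follows from (4.1). If it holds for $j$, then $w^j(t_{j+1})$ and $w^{j+1}(t_{j+1})$ both have $L^\infty$ norm at most $R'$. So (4.1) gives $\|w^{j+1}-w^j\|_\infty\le C_0\|\zeta_j\|_\infty$ on $[t_{j+1},\delta]$, which proves the claim for $j+1$.

The last estimate also shows that $w^j(\delta)$ converges in $L^\infty$. By (4.5) and (3.4), its limit is $u(\delta)$. Therefore

$$\|u(\delta)\|_\infty\le R',\qquad\|u(\delta)-w^0(\delta)\|_\infty\le C\varepsilon_0.$$

Applying Lemma 6 from time $\delta$ finishes the proof. ∎

## 5. Proof of Theorem 3

We integrate an identity for the relative energy against a weight that is singular at the final time. Centring an estimate at a possible blow-up time is familiar from Giga and Kohn [GK]. Here the weight produces a term of unfavourable sign, which we absorb by a nonlinear Hardy inequality.

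Throughout this section,

$$k=\frac{37}{24},\qquad B(a,b)=\frac{a^4}4-\frac{b^4}4-b^3(a-b)=\frac14(a-b)^2(a^2+2ab+3b^2)\ge0.$$

**Lemma 8 (nonlinear Hardy inequality).** *For real $y\in C^1([0,h])$,*

$$k(k-1)\int_0^h\tau^{-k-1}B\big(y(\tau),y(0)\big)\,d\tau\le3\int_0^h\tau^{1-k}y^2(y')^2\,d\tau.$$

*Proof.* The case $y(0)=0$ follows from the other cases by considering $y+\epsilon$ and using Fatou's lemma. Both sides are homogeneous of degree four, so we may assume $y(0)=1$. Define

$$G(a)=\begin{cases}\frac18(a-1)(5a+3),&a\ge0,\\[2pt]\frac14(1+a^2),&a<0,\end{cases}$$

$$\Phi(a)=\begin{cases}\frac1{16}(a-1)^2(15a^2+22a+11),&a\ge0,\\[2pt]\frac{11}{16}+\frac34a^2+\frac38a^4,&a<0.\end{cases}$$

Then $\Phi\ge0$, $\Phi\in C^1(\mathbb R)$ and $\Phi'(a)=6aG(a)$. Direct expansion gives

$$\Phi(a)-2G(a)^2-\frac{13}{24}B(a,1)=\begin{cases}\frac1{48}\,a(a+8)(a-1)^2,&a\ge0,\\[2pt]\frac1{96}\,(11a^4+48a^2+52a+15),&a<0.\end{cases}$$

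Both expressions are nonnegative; for the second, note that $52^2<4\cdot48\cdot15$. Since $2k\ge3$ and $k-1=\frac{13}{24}$, we obtain

$$k\Phi(a)-3G(a)^2\ge k(k-1)B(a,1).\tag{5.1}$$

Expanding $3\tau^{-k-1}\big(\tau yy'-G(y)\big)^2\ge0$ gives

$$3\tau^{1-k}y^2(y')^2\ge\tau^{-k}\frac d{d\tau}\Phi(y)-3\tau^{-k-1}G(y)^2.$$

Integrate by parts. The boundary term at $0$ vanishes because $\Phi(y(\tau))=O(\tau^2)$ and $k<2$. The boundary term at $h$ is nonnegative. Hence

$$3\int_0^h\tau^{1-k}y^2(y')^2\,d\tau\ge\int_0^h\tau^{-k-1}\big(k\Phi(y)-3G(y)^2\big)\,d\tau,$$

and (5.1) finishes the proof. ∎

*Proof of Theorem 3.* For $0\le\tau\le h$ put

$$U(\tau)=u(T-\tau),\qquad z=U-U(0),\qquad v=U',\qquad K=\sup_\tau\|v(\tau)\|_{-1}.$$

In this proof, $\mu=AU+U^3-U$ is regarded as a function of $\tau$. Thus $v=A\mu$.

*Step 1: an identity.* The relative energy is

$$\begin{aligned}J(\tau)&=E(U)-E(U(0))-(\mu(0),z)\\&=\tfrac12\|\nabla z\|_2^2+\int B(U,U(0))-\tfrac12\|z\|_2^2.\end{aligned}$$

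Its derivative is

$$J'=(\mu-\mu(0),v)=(v-v(0),v)_{-1}.$$

In particular, $|J'|\le2K^2$ and $|J(h)|\le2hK^2$. Differentiating once more gives $J''=(\mu',v)+(\mu-\mu(0),v')$, that is,

$$J''=Q+N',\tag{5.2}$$

where

$$Q=\|\nabla v\|_2^2+3\int U^2v^2-\|v\|_2^2,\qquad N=\tfrac12\|v-v(0)\|_{-1}^2.$$

*Step 2: the weighted estimate.* Multiply (5.2) by $\tau^{1-k}$ and integrate by parts. All boundary terms at $0$ vanish, since $J,N=O(\tau^2)$ and $J'=O(\tau)$. We get

$$\begin{aligned}&(k-1)\int_0^h\tau^{-k}N\,d\tau+\int_0^h\Big(\tau^{1-k}Q-k(k-1)\tau^{-k-1}J\Big)d\tau\\&\qquad=h^{1-k}J'(h)+(k-1)h^{-k}J(h)-h^{1-k}N(h)\le2kh^{1-k}K^2.\end{aligned}\tag{5.3}$$

Consider the second integral on the left. Its quartic terms have a nonnegative total, by Lemma 8 applied at each point of $\mathbb B^\circ$. The term $-\frac12\|z\|_2^2$ in $J$ also contributes a nonnegative amount. For the gradient terms we use the classical Hardy inequality

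$$\int_0^h\tau^{-k-1}\|\nabla z\|_2^2\,d\tau\le\frac4{k^2}\int_0^h\tau^{1-k}\|\nabla v\|_2^2\,d\tau.$$

Since $1-2(k-1)/k=\frac{11}{37}$, the second integral in (5.3) is at least

$$\int_0^h\tau^{1-k}\Big(\tfrac{11}{37}\|\nabla v\|_2^2-\|v\|_2^2\Big)d\tau.$$

By (3.1), $\|v\|_2^2\le\frac14\|\nabla v\|_2^2+K^2$. As $\frac14<\frac{11}{37}$, $k<2$ and $h\le1$, we conclude that

$$\int_0^h\Big(\tau^{1-k}\|\nabla v\|_2^2+\tau^{-k}\|v-v(0)\|_{-1}^2\Big)d\tau\le Ch^{1-k}K^2.\tag{5.4}$$

*Step 3: taking the trace.* This step is an instance of the trace method of interpolation. Let $\nu_i>0$ be the nonzero eigenvalues of $A$, and let $v_i$ be the corresponding Fourier coefficients of $v$.

Suppose first that $\nu_i^{-2}\le h$. For $0<\tau<\nu_i^{-2}$, the $i$-th mode contributes to the integrand of (5.4) the amount

$$\tau^{1-k}\nu_iv_i^2+\tau^{-k}\nu_i^{-1}\big(v_i-v_i(0)\big)^2\ge\tfrac12\nu_i^{2k-1}v_i(0)^2.$$

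So it contributes at least $\frac12\nu_i^{2k-3}v_i(0)^2$ to the integral.

For the remaining modes, $\nu_i^{2k-3}\le h^{1-k}\nu_i^{-1}$, and $\sum_i\nu_i^{-1}v_i(0)^2\le K^2$. Altogether,

$$\sum_i\nu_i^{2k-3}v_i(0)^2\le Ch^{1-k}K^2.$$

Since $2k-3=\frac1{12}$, $k-1=\frac{13}{24}$ and $v(0)=-u_t(T)$, this is the assertion. ∎

## 6. Proof of Theorem 1

**Proposition 9.** *Under (a) or (b), the set $\bigcup_{t\ge2t_0}S(t)V_m$ is bounded in $L^\infty$ for every $t_0\in(0,1]$.*

*Proof.* First let $u_0\in V_m\cap L^\infty$. Let $T^*$ be the supremum of those $T$ for which $u$ is bounded in $L^\infty$ on $[0,T]$. By Lemma 6, $T^*>0$ and $u$ is regular on $(0,T^*)$. The same lemma shows that $u$ is unbounded on $[0,T^*)$ if $T^*<\infty$.

Below, $t_0\le t<T^*$. The constants may depend on $t_0$, but not on $u_0$, $t$ or $T^*$.

*Step 1: a bound for $\mu$.* We claim that there is $q\in[2,\infty)$ with

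$$\|\mu(t)\|_q\le C,\qquad r:=pq>\frac{d(p-1)}2.\tag{6.1}$$

The mean $\langle\mu\rangle=\langle f(u)\rangle$ is bounded by Lemma 5, and $\mu-\langle\mu\rangle=-A^{-1}u_t$.

In case (a), Lemma 5 and Theorem 3 with $h=t_0/2$ bound $\mu$ in $D(A^{25/24})$. Take $q=\frac{17}5$. Then

$$\frac d2\Big(\frac12-\frac1q\Big)\le\frac{35}{34}<\frac{25}{24},\qquad r=\frac{51}5>10\ge d.$$

So (2.2) gives (6.1).

In case (b), Lemma 5 bounds $\mu$ in $D(A^{1/2})$. By (2.2) it suffices to choose $q\ge2$ with

$$\frac12-\frac1d<\frac1q<\frac{2p}{d(p-1)}.$$

This is possible exactly when $(d-6)(p-1)<4$.

*Step 2: a bound in $L^r$.* Test $Au+f(u)=\mu$ with $|u|^{r-p-1}u$. The gradient term is nonnegative, so

$$c\|u\|_r^r\le C+\|\mu\|_q\|u\|_r^{r-p}.$$

Hence $\|u(t)\|_r\le C$.

*Step 3: a bound in $L^\infty$.* Put $\ell=r/(p-1)>d/2$. By Step 2, $\|f(u)-f(0)\|_\ell\le C\|u\|_\infty$. Let $t_0\le t_1<t\le t_1+1$. Duhamel's formula and Lemma 4 give

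$$\|u(t)\|_\infty\le C(t-t_1)^{-\frac d{4r}}+C\int_{t_1}^t(t-\sigma)^{-\frac12-\frac d{4\ell}}\|u(\sigma)\|_\infty\,d\sigma.$$

Both singularities are integrable. The singular Gronwall lemma [He, Lemma 7.1.1] therefore gives $\|u(t)\|_\infty\le C(t-t_1)^{-d/(4r)}$. Taking $t_1=t-t_0$, we obtain

$$\|u(t)\|_\infty\le C\qquad(2t_0\le t<T^*).$$

Using this with some $t_0<T^*/2$ shows that $T^*=\infty$. The proposition thus holds for bounded data.

Bounded data are dense in $V_m$, the map $S(t)$ is continuous on $V_m$, and closed balls of $L^\infty$ are closed in $V_m$. So the bound extends to all data. ∎

*Proof of Theorem 1.* Proposition 9 and Lemma 6 give regularity and the uniform bound in $D^s$.

For the Lipschitz estimate, write $S(t_0)=S(2\delta)S(t_0-2\delta)$ with $\delta\le t_0/4$ small. Estimate (3.4) and Propositions 7 and 9 give the estimate for all pairs of data within a fixed small $H^{-1}$ distance. For the remaining pairs it follows from the boundedness of $S(t_0)V_m$ in $D^s$. This proves part 1.

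By Lemma 5, the closures $\overline{S(t)V_m}$ in $V_m$, for $t>0$, form a decreasing family of compact connected sets. By the standard construction [Te, Ch. I, Theorem 1.1], their intersection $\mathcal A_m$ is compact, connected and strictly invariant, and it attracts $V_m$ in $H^{-1}$. Its definition involves neither $s$ nor $\gamma$. Applying the Lipschitz map $S(1):V_m\to D^s$ gives compactness and attraction in $D^s$.

For the dimension we use the usual covering argument (cf. [MP]). The map $S(1):V_m\to L^2$ is Lipschitz, and $L_0^2\hookrightarrow H_0^{-1}$ is compact. So there is $n_0$, independent of $\rho$, such that $S(1)$ maps any set of $H^{-1}$ diameter at most $\rho$ into a union of $n_0$ sets of diameter at most $\rho/2$.

Since $S(1)\mathcal A_m=\mathcal A_m$, iteration shows that the fractal dimension of $\mathcal A_m$ in $H^{-1}$ is at most $\log_2n_0$. The Lipschitz map $S(1)$ carries this bound over to $D^s$. ∎

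## 7. Proof of Theorem 2

Now $d$ and $p$ are arbitrary. By Lemmas 5 and 6, every equilibrium lies in $\bigcap_rD^r$.

In high dimensions $E$ is not finite on all of $H^1$. We therefore prove the Łojasiewicz–Simon inequality in the space

$$W=A^{-1}L_0^\infty,\qquad\|z\|_W=\|Az\|_\infty,$$

following Simon's finite-dimensional reduction [Si]; see also [HJ]. Fix $\varphi\in\mathcal E_m$. The $L_0^2$ gradient of $z\mapsto E(\varphi+z)$ is

$$M(z)=A(\varphi+z)+f(\varphi+z)-\langle f(\varphi+z)\rangle.$$

This is a continuous polynomial map $W\to L_0^\infty$ with $M(0)=0$.

**Lemma 10.** *There are $\theta\in(0,\frac12)$ and $C$ such that, for all sufficiently small $z\in W$,*

$$|E(\varphi+z)-E(\varphi)|^{1-\theta}\le C\|M(z)\|_2.$$

*Proof.* Put $\Pi=(\lambda+1)\Pi_{\lambda+1}$ and $\mathcal N=M+\Pi$. On functions of mean zero, $A+\Pi\ge\lambda+1$. Since $f'\ge-\lambda$,

$$\big(\mathcal N(z_1)-\mathcal N(z_2),\,z_1-z_2\big)\ge\|z_1-z_2\|_2^2.\tag{7.1}$$

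So $\mathcal N'(0)$ is injective. It is a compact perturbation of the isomorphism $A:W\to L_0^\infty$, and is therefore invertible. Thus $\mathcal N$ has an analytic local inverse $\Psi$ near $0$.

On the finite-dimensional range of $\Pi$, define the analytic function

$$\Gamma(\xi)=E(\varphi+\Psi(\xi))-E(\varphi).$$

Łojasiewicz's inequality gives $|\Gamma|^{1-\theta}\le C|\nabla\Gamma|$ near $0$, for some $\theta\in(0,\frac12)$.

For small $z$, put $\xi=\Pi z$ and $z^*=\Psi(\xi)$. Then

$$\mathcal N(z)-\mathcal N(z^*)=M(z),\qquad M(z^*)=\Pi(z-z^*).$$

By (7.1), $\|z-z^*\|_2+\|M(z^*)\|_2\le C\|M(z)\|_2$. The chain rule gives

$$|\nabla\Gamma(\xi)|\le C\|M(z^*)\|_2\le C\|M(z)\|_2.$$

The convexity of $E+\frac\lambda2\|\cdot\|_2^2$ gives

$$\begin{aligned}|E(\varphi+z)-E(\varphi+z^*)|&\le\big(\|M(z)\|_2+\|M(z^*)\|_2\big)\|z-z^*\|_2+\tfrac\lambda2\|z-z^*\|_2^2\\&\le C\|M(z)\|_2^2.\end{aligned}$$

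Hence

$$|E(\varphi+z)-E(\varphi)|\le C\|M(z)\|_2^2+C\|M(z)\|_2^{1/(1-\theta)}.$$

Since $1/(1-\theta)<2$ and $M(z)$ is small, the lemma follows. ∎

We also use the following observation.

**(∗)** *Let $u_n$ be solutions in $V_m$ and let $t_n\ge1$. If $E(u_n(t_n))-E(u_n(t_n+1))\to0$, then a subsequence of $u_n(t_n)$ converges in $V_m$ to an equilibrium.*

Indeed, a subsequence converges by Lemma 5. By (3.3),

$$\sup_{0\le\sigma\le1}\|S(\sigma)u_n(t_n)-u_n(t_n)\|_{-1}\to0,$$

so the limit is fixed by the semiflow.

Let $R$ bound $\mathcal E_m$ in $L^\infty$, and fix $\delta$ and $\varepsilon$ as in Proposition 7. If $\varphi\in\mathcal E_m$ and $\|u(t)-\varphi\|_{-1}\le\varepsilon$, then $u$ is regular near $t+2\delta$, and

$$\|u(t+2\delta)-\varphi\|_{D^s}\le C_s\|u(t)-\varphi\|_{-1}\qquad(s\ge0).\tag{7.2}$$

*Proof of part 1.* The energy is nonnegative and nonincreasing. So (∗) gives $t_n\to\infty$ and $\varphi\in\mathcal E_m$ with $u(t_n)\to\varphi$ in $V_m$.

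For large $s$, the $D^s$ norm controls the $W$ norm. Hence (7.2) gives $E(u(t_n+2\delta))\to E(\varphi)$, and

$$e(t):=E(u(t))-E(\varphi)\downarrow0.$$

If $e$ vanishes at some time, then $u=\varphi$ from that time on, and we are done. So assume $e>0$.

Decrease $\varepsilon$ so that (7.2) places $u(t+2\delta)-\varphi$ in the neighbourhood of Lemma 10. At regular times, $M(u-\varphi)=-A^{-1}u_t$. So whenever $\|u(t-2\delta)-\varphi\|_{-1}\le\varepsilon$, Lemma 10 and (3.3) give

$$e(t)^{1-\theta}\le C\|u_t(t)\|_{-1},\qquad\|u_t(t)\|_{-1}\le-C_2\frac d{dt}e(t)^\theta.\tag{7.3}$$

Choose $T_1=t_n$ so large that

$$\varepsilon':=\|u(T_1)-\varphi\|_{-1}+\big(2\delta\,e(T_1)\big)^{1/2}+C_2e(T_1)^\theta<\varepsilon.$$

Suppose that $\|u-\varphi\|_{-1}\le\varepsilon$ on $[T_1,t]$. Estimate $\int\|u_t\|_{-1}$ by (3.3) up to time $T_1+2\delta$, and by (7.3) afterwards. This gives $\|u(t)-\varphi\|_{-1}\le\varepsilon'$. By continuity, $u$ never leaves the $\varepsilon$-ball about $\varphi$ after time $T_1$.

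Thus $u$ is regular and (7.3) holds for all $t\ge T_1+2\delta$. In particular, $e'\le-ce^{2-2\theta}$. So for large $t$ we have $e(t)\le Ct^{-1/(1-2\theta)}$, and

$$\|u(t)-\varphi\|_{-1}\le\int_t^\infty\|u_t(\sigma)\|_{-1}\,d\sigma\le C_2e(t)^\theta\le Ct^{-\theta/(1-2\theta)}.$$

Estimate (7.2) transfers this rate to every $D^s$. This proves part 1, with $u_\infty=\varphi$ and $\beta=\theta/(1-2\theta)$.

*Proof of part 2.* Let $\varepsilon$ and $C_s$ be as originally fixed in (7.2); they do not depend on $u_0$. By (∗) there is $\kappa>0$, also independent of $u_0$, such that for $t\ge1$,

$$E(u(t))-E(u(t+1))\le\kappa\quad\Longrightarrow\quad\operatorname{dist}_{H^{-1}}(u(t),\mathcal E_m)<\min\{\varepsilon,\eta/C_s\}.$$

For such $t$, (7.2) gives $\operatorname{dist}_{D^s}(u(t+2\delta),\mathcal E_m)\le\eta$. By Lemma 5,

$$\int_1^\infty\big(E(u(t))-E(u(t+1))\big)\,dt\le E(u(1))\le C.$$

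Hence the exceptional times have measure at most $L=1+2\delta+C/\kappa$. ∎
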